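# Shoji's Macdonald functions for $G(e,1,n)$ without Conjecture A

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shoji characterized his Macdonald functions for $G(e,1,n)$ by a difference operator, and deduced that they do not depend on an auxiliary total order. Both results assume his Conjecture A. We prove an unconditional and stronger theorem, using an explicit operator of which these functions are genuine eigenfunctions. We also prove that Shoji's own operators commute, and that they jointly characterize the functions exactly for Lusztig's symbols of type $B$. In particular, Conjecture A is false for every $e\ge3$. Finally, we give a closed formula for the associated Kostka functions, which shows that they are polynomials.

## 1. Introduction

### 1.1. Setting

Fix $e\ge2$, and put $F=\mathbb Q(q,t)$ and $u=t/q$. Indices $k$ lie in $\mathbb Z/e$. For a *shape* $\mathbf m=(m_k)$, put $N=\sum m_k$ and let $X=(X_k)$ be sets of variables with $|X_k|=m_k$. Let $\Xi_{\mathbf m}$ be the space of polynomials over $F$ invariant under $\mathfrak S_{\mathbf m}=\prod\mathfrak S_{m_k}$.

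For a set $C=\{c_1>\dots>c_m\}$ of nonnegative integers, put
$$s_C(x_1,\dots,x_m)=\det(x_i^{c_j})/\Delta,\qquad \Delta=\prod_{i<j}(x_i-x_j).$$
A *symbol* of shape $\mathbf m$ is a tuple $\Lambda=(\Lambda_k)$ of such sets, called rows, with $|\Lambda_k|=m_k$. These are the symbols of type $(1,0)$ used in [S, §§2–3]. The products $s_\Lambda=\prod_k s_{\Lambda_k}(X_k)$ form a basis of $\Xi_{\mathbf m}$. The *rank* of $\Lambda$ is $\deg s_\Lambda$.

A *family* consists of the symbols of a given shape with a given multiset of entries. We compare families, and symbols, by dominance of these multisets. Write $\Xi_{\mathcal F}$ for the span of the $s_\Lambda$ with $\Lambda\in\mathcal F$, and define $\Xi_{<\mathcal F}$, $\Xi_{\le\mathcal F}$, etc. similarly. The *shift* adds $1$ to all entries and then inserts $0$ in every row. It replaces $\mathbf m$ by $\mathbf m+(1,\dots,1)$.

Suppose that all $m_k\ge\max(n,1)$. The degree $n$ part of $\Xi_{\mathbf m}$ then carries Shoji's bilinear form $\langle\,,\rangle$. Its reproducing kernel is the corresponding part of
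$$\Pi(X,Y)=\prod_k\prod_{x\in X_k}\prod_{r\ge0}
\frac{\prod_{y\in Y_{k+r+1}}(1-tq^rxy)}{\prod_{y\in Y_{k+r}}(1-q^rxy)} .$$
Choose a total order $\prec$ on the families of rank $n$ that refines dominance. The orders used by Shoji have this property [S, 2.1]. For $\Lambda\in\mathcal F$, the *Macdonald functions* $P^\pm_\Lambda\in s_\Lambda+\Xi_{\prec\mathcal F}$ are defined by
$$\langle P^+_\Lambda,\Xi_{\prec\mathcal F}\rangle=0=\langle\Xi_{\prec\mathcal F},P^-_\Lambda\rangle ;$$
see [S, Proposition 1.12]. They exist and are unique because the Gram matrix of the $s_\Lambda$ is the identity at $q=t$. Replacing $k$ by $-k$ exchanges the two signs, so we usually treat only $P_\Lambda=P^+_\Lambda$.

Put $R(A,B)=\prod_{a\in A,\,b\in B}(a-b)$. For $0\le r_k\le m_k$ and $m'_k=m_k-r_k+r_{k-1}$, define $U_{\mathbf r}:\Xi_{\mathbf m'}\to\Xi_{\mathbf m}$ by
$$(U_{\mathbf r}f)(X)=\sum_{\substack{X_k=J_k\sqcup I_k\\ |J_k|=r_k}}\ \prod_k\frac{R(tJ_{k-1},I_k)}{R(J_k,I_k)}\;f\big((qJ_{k-1}\cup I_k)_k\big).\tag{1}$$
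Set
$$D_r=t^{e\binom r2}U_{(r,\dots,r)},\qquad D_0=1.$$
Shoji's operator $D^r_+$ of [S, (2.3.1)] is $(r!)^{e-1}D_r$. It is block triangular with respect to families. We write $\bar D_r$ for the block diagonal part of $D_r$.

### 1.2. Previous results

The linear map $\Theta:s_\Lambda\mapsto P_\Lambda$ satisfies $D_r\Theta=\Theta\bar D_r$ [S, Proposition 2.7]. Shoji's **Conjecture A** says that the blocks of $\bar D_1$ on distinct families of the same rank have no common eigenvalue. His main theorem [S, Theorem 3.6] states that, *if the conjecture holds*, then $\Theta$ is the unique map satisfying
$$\Theta s_\Lambda\in s_\Lambda+\Xi_{<\mathcal F}\quad(\Lambda\in\mathcal F),\qquad D_r\Theta=\Theta\bar D_r\tag{2}$$
for $r=1$. In that case $P_\Lambda$ does not depend on $\prec$. (Shoji uses monomial functions and an affine rescaling of $D_1$, which changes none of these statements.)

Shoji checked the conjecture for $e=2$ and $n\le5$; his examples have shape $(m+1,m)$. He expected the $D_r$ to commute, and proved this for $e=2$, $q=t$ [S, 3.9 and Proposition 3.11].

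At $q=0$ one obtains the Hall–Littlewood and Kostka functions of [S1]. Independence of the order was asked for in [GM, Remark 2.4] and [S1, Remark 4.5]. It is still listed as unknown in general in [S3, Remarks 3.11], where the Kostka functions are obtained only as rational functions. Polynomiality for $e=2$ goes back to Shoji [S1]. For the different class of *limit symbols*, independence and a partition function formula are known [FI, S2].

Haiman's wreath Macdonald polynomials are a different basis. For them, existence and eigenoperators are known through geometry and quantum toroidal algebras [BF, W, OS2, OSW]. Their operators are compared with $D_1$ in [OS2]. I know of no earlier work that removes the hypothesis from Shoji's theorem, disproves his conjecture, or proves the commutativity in general.

### 1.3. New results

Let $E_k$ be the operator (1) for the $k$-th unit vector:
$$(E_kf)(X)=\sum_{x\in X_k}\frac{\prod_{x'\in X_{k+1}}(tx-x')}{\prod_{x'\in X_k\setminus x}(x-x')}\,f(\dots,X_k\setminus x,\;X_{k+1}\cup qx,\dots).$$
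For $\emptyset\ne S\subsetneq\mathbb Z/e$, let $E_S$ be the product of $E_0,\dots,E_{e-1}$, ordered so that $E_k$ stands to the left of $E_{k-1}$ exactly when $k\in S$. Such an order exists. The product does not depend on its choice, because nonadjacent $E_k$ commute. Put $E_{\mathbb Z/e}=D_1$ and
$$Z=\sum_{\emptyset\ne S\subseteq\mathbb Z/e}(1+u+\dots+u^{|S|-1})\,E_S .$$
For $e=2$ this is $Z=E_0E_1+E_1E_0+(1+u)D_1$.

For a family $\mathcal F$ with entries $a_1\le\dots\le a_N$, put
$$\varepsilon_{\mathcal F}(q,t)=\sum_{i=1}^Nq^{ea_i}u^{i-1}.$$
Since $q$ and $u$ are algebraically independent, $\varepsilon_{\mathcal F}$ determines $\mathcal F$.

**Theorem 1.** *For every $e$, every shape and every $\Lambda\in\mathcal F$,*
$$ZP_\Lambda=\varepsilon_{\mathcal F}P_\Lambda,\qquad P_\Lambda=\prod_{\mathcal G<\mathcal F}\frac{Z-\varepsilon_{\mathcal G}}{\varepsilon_{\mathcal F}-\varepsilon_{\mathcal G}}\;s_\Lambda .$$
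*Moreover, $P_\Lambda$ is the unique eigenfunction of $Z$ in $s_\Lambda+\Xi_{<\mathcal F}$. In particular, the $P^\pm_\Lambda$ are triangular for dominance and independent of $\prec$.*

**Theorem 2.** *For all $e$, $\mathbf m$, $r$ and $s$, one has $D_rD_s=D_sD_r$.*

**Theorem 3.**

**(a)** *Let $e=2$, and let $\mathbf m$ be $(m+1,m)$ or $(m,m+1)$ with $m\ge1$. On a family $\mathcal F$ of rank $n$, the operator $\bar D_m$ is invertible and*
$$q^{-2n}t^{-2m^2}\bar D_m^2+(1+u^{-1})\bar D_{m-1}\bar D_m^{-1}=\varepsilon_{\mathcal F}(q^{-1},t^{-1}).\tag{3}$$
*Hence distinct families of the same rank have no common joint eigenvalue, and conditions (2) for $r=m-1,m$ characterize $\Theta$.*

**(b)** *For every other choice of $e\ge2$ and of $\mathbf m$ modulo shift, there are families $\mathcal G<\mathcal F$ on which the $\bar D_r$ have a common joint eigenvalue, for all large $\mathbf m$ in the class. Hence Conjecture A fails, and (2) does not characterize $\Theta$ even when imposed for all $r$.*

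Part (b) includes the standard shape $(m+1,m,\dots,m)$ for every $e\ge3$. So an operator beyond Shoji's is needed in Theorem 1. Part (a) proves the conjecture in type $B$ with the commuting family $(D_r)$ in place of $D_1$. I do not decide whether $D_1$ alone suffices in that one case.

Define the Kostka functions by $s_M=\sum_\Lambda K^\pm_{M\Lambda}(t)P^\pm_\Lambda(X;0,t)$. Assign the entries of $\Lambda_k$, in decreasing order, to the variables of $X_k$. Write $\Lambda(x)$ for the entry assigned to $x$, and put $X^\Lambda=\prod x^{\Lambda(x)}$. Call an integer *full* if it lies in every row, and let $f(\Lambda)$ be the number of full integers.

**Theorem 4.** *With the product expanded in powers of $t$, and brackets denoting coefficient extraction,*
$$K^\pm_{M\Lambda}(t)=(1-t^e)^{f(\Lambda)}\sum_{w\in\mathfrak S_{\mathbf m}}\operatorname{sgn}(w)\,[w(X^M)]\;X^\Lambda\prod_k\prod_{\substack{x\in X_k,\ x'\in X_{k\pm1}\\ \Lambda(x')\ge\Lambda(x)}}\frac1{1-tx'/x}.\tag{4}$$
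*In particular, $K^\pm_{M\Lambda}(t)\in\mathbb Z[t]$, and $P^\pm_\Lambda(X;0,t)$ has coefficients in $\mathbb Z[t]$.*

**Sources of ideas.** Section 2 extends arguments of Macdonald [M, VI.3] and Shoji [S, §2] to operators that change the shape. The operator $Z$ is modelled on the first central element of the Hall algebra of a cyclic quiver [Sch, H], and its eigenvalues resemble those in [OS2]. The residue induction in Section 4 follows Ruijsenaars' method [R]. Symmetrized products like those in Section 7 occur in [M, III] and [S1], and partition functions like (4) occur in [FI, OS1]. The proofs use only standard facts about symmetric functions.

## 2. Operators that change the shape

Identify $s_C$ with $c_1\wedge\dots\wedge c_m$. Then $s_A\wedge s_B=\operatorname{sg}(A,B)\,s_{A\cup B}$, where $\operatorname{sg}(A,B)$ is the shuffle sign if $A\cap B=\emptyset$ and is $0$ otherwise. Put
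$$d(A)=\sum_{a\in A}a-\binom{|A|}2,\qquad \ell(A,B)=\#\{(a,b)\in A\times B:a>b\}.$$
Define
$$\bar U_{\mathbf r}s_\Lambda=\sum_{\substack{\Lambda_k=A_k\sqcup B_k\\|A_k|=r_{k-1}}}\ \bigotimes_k\ q^{d(A_k)}u^{\ell(A_k,B_k)}\operatorname{sg}(A_k,B_k)\;s_{A_{k+1}}\wedge s_{B_k}.\tag{5}$$
This operator preserves the multiset of entries.

**Lemma 5.** *The difference $U_{\mathbf r}s_\Lambda-\bar U_{\mathbf r}s_\Lambda$ is a linear combination of $s_M$ with $M<\Lambda$. It vanishes at $q=t$.*

*Proof.* Let $|J|=r$, and expand
$$s_C(qJ\cup I)\,R(tJ,I)=\sum_{A,B}c_{AB}\,s_A(J)s_B(I).$$
After multiplying by $\Delta(J)\Delta(I)$, we see that $c_{AB}$ is the coefficient of $J^AI^B$ in
$$t^{-\binom r2}\,s_C(qJ,I)\,\Delta(tJ,I).$$
Write $C=\alpha+\delta$, where $\delta$ is the staircase. Every exponent vector in this product has the form $\beta+w\delta$, where the decreasing rearrangement of $\beta$ is dominated by $\alpha$. The sum of its $j$ largest entries is therefore at most $c_1+\dots+c_j$. Since $\delta$ is strictly decreasing, equality for all $j$ forces $\beta=w\alpha$.

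Thus $c_{AB}\neq0$ implies that the multiset $A\cup B$ is dominated by $C$. If $C=A\sqcup B$, then
$$c_{AB}=\operatorname{sg}(A,B)\,q^{d(A)-\ell(A,B)}t^{\ell(A,B)}.$$
At $q=t$ the product is a single alternant, so no other terms occur.

Apply this expansion to each row in (1). Then sum over the $J_k$ using the Laplace expansion
$$\sum_{X_k=J\sqcup I}\frac{s_A(J)s_B(I)}{R(J,I)}=(s_A\wedge s_B)(X_k).$$
Dominance and strict dominance are preserved by unions of multisets, so the lemma follows. ∎

Define $U^-_{\mathbf r}$ by replacing $k-1$ with $k+1$ in (1), and put $r^*_k=r_{k-1}$. Then $U^-_{\mathbf r^*}$ maps $\Xi_{\mathbf m}$ to $\Xi_{\mathbf m'}$, and it satisfies the mirror image of Lemma 5.

**Lemma 6.** *For $X$ of shape $\mathbf m$ and $Y$ of shape $\mathbf m'$, one has $(U_{\mathbf r})_X\Pi=(U^-_{\mathbf r^*})_Y\Pi$.*

*Proof.* Removing $x$ from $X_k$ and inserting $qx$ in $X_{k+1}$ multiplies $\Pi$ by
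$$\prod_{y\in Y_k}(1-xy)\Big/\prod_{y\in Y_{k+1}}(1-txy).$$
This factor does not involve $q$, and the same holds on the $Y$ side. So both sides of the identity, divided by $\Pi(X,Y)$, are independent of $q$. We may therefore put $q=t$.

Then $\Pi$ is the Cauchy kernel, which equals $\sum_\Lambda s_\Lambda\otimes s_\Lambda$ on alphabets of equal shape. By Lemma 5, the coefficient of $s_M(X)s_\Lambda(Y)$ on either side is
$$\sum\prod_kq^{d(A_k)}\operatorname{sg}(A_k,B_k)\operatorname{sg}(A_{k+1},B_k),$$
summed over the decompositions with $\Lambda_k=A_k\sqcup B_k$ and $M_k=A_{k+1}\sqcup B_k$. ∎

**Lemma 7.** *Let $T$ be an operator on $\Xi_{\mathbf m}$ that is a linear combination of products of operators $U_{\mathbf r}$. Let $\bar T$ be the same expression in the $\bar U_{\mathbf r}$. Then $T\Theta=\Theta\bar T$.*

*Proof.* By Lemma 5, $T$ preserves degree and is block triangular, with diagonal part $\bar T$. Iterating Lemma 6 gives a combination $T^*$ of products of operators $U^-$ such that $T_X\Pi=T^*_Y\Pi$. Equivalently, $\langle Tf,g\rangle=\langle f,T^*g\rangle$. The operator $T^*$ is also block triangular. Hence $T$ preserves
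$$\Theta\,\Xi_{\mathcal F}=\{f\in\Xi_{\preceq\mathcal F}:\langle f,\Xi_{\prec\mathcal F}\rangle=0\}.$$
This space projects isomorphically onto $\Xi_{\preceq\mathcal F}/\Xi_{\prec\mathcal F}$, with $P_\Lambda\mapsto s_\Lambda$. On that quotient $T$ acts as $\bar T$. ∎

## 3. Proof of Theorem 1

On a single row, define $\psi_as_B=s_{\{a\}}\wedge s_B$. For $a\notin B$, define
$$\chi_a(s_{\{a\}}\wedge s_B)=u^{\ell(\{a\},B)}s_B,\qquad\chi_as_B=0.$$
By (5), $\bar E_k=\sum_aq^a\psi_a^{(k)}\chi_a^{(k+1)}$, where superscripts indicate rows. Consequently, for every nonempty $S$, including $S=\mathbb Z/e$,
$$\bar E_S=\sum_{b_0,\dots,b_{e-1}\ge0}q^{\sum b_k}\bigotimes_k
\begin{cases}\psi_{b_k}\chi_{b_{k-1}}&k\in S,\\ \chi_{b_{k-1}}\psi_{b_k}&k\notin S.\end{cases}\tag{6}$$
Only finitely many terms act nontrivially on a given symbol.

Let $\nu_a$ count the entries of a row that are less than $a$. The definitions give
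$$\chi_a\psi_b=-\psi_b\chi_a\quad(a<b),\qquad\chi_a\psi_b=-u\,\psi_b\chi_a\quad(a>b).\tag{7}$$
Also, $\psi_a\chi_a$ acts as $u^{\nu_a}$ on rows containing $a$, and as zero on the others. Likewise $\chi_a\psi_a$ acts as $u^{\nu_a}$ on rows not containing $a$, and as zero on the others. Put
$$L_{ab}=\chi_a\psi_b+\psi_b\chi_a,\qquad L'_{ab}=\chi_a\psi_b+u\,\psi_b\chi_a .$$
Then
$$L_{ab}=0\ \ (a<b),\qquad L_{aa}=u^{\nu_a},\qquad L'_{ab}=0\ \ (a>b),\qquad L'_{aa}=u^{\nu_{a+1}}.$$

Since $(1-u)Z=\sum_S(1-u^{|S|})E_S$, equation (6) gives
$$(1-u)\bar Z=\sum_{b_0,\dots,b_{e-1}}q^{\sum b_k}\Big(\bigotimes_kL_{b_{k-1}b_k}-\bigotimes_kL'_{b_{k-1}b_k}\Big).$$
A cyclic sequence that is weakly monotone is constant, so only constant sequences contribute. Let $N_a$ be the number of entries of the whole symbol that are less than $a$. On $\Xi_{\mathcal F}$ we obtain
$$\bar Z=\sum_aq^{ea}\,\frac{u^{N_a}-u^{N_{a+1}}}{1-u}=\varepsilon_{\mathcal F}.\tag{8}$$

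By Lemma 7, $ZP_\Lambda=\varepsilon_{\mathcal F}P_\Lambda$. Thus $Z$ is diagonalizable, with eigenspaces $\Theta\Xi_{\mathcal F}$.

The space $\Xi_{\le\mathcal F}$ is $Z$-stable by Lemma 5. By (8), the eigenvalue $\varepsilon_{\mathcal G}$ occurs in it with multiplicity $|\mathcal G|$ for each $\mathcal G\le\mathcal F$. Therefore
$$\Xi_{\le\mathcal F}=\bigoplus_{\mathcal G\le\mathcal F}\Theta\,\Xi_{\mathcal G}.$$
It follows that $P_\Lambda-s_\Lambda$ lies in $\Xi_{<\mathcal F}=\bigoplus_{\mathcal G<\mathcal F}\Theta\Xi_{\mathcal G}$. So $P_\Lambda$ is the $\varepsilon_{\mathcal F}$-component of every element of $s_\Lambda+\Xi_{<\mathcal F}$. This proves both the product formula and uniqueness. ∎

*Remark.* The shift replaces $\varepsilon_{\mathcal F}$ by $1+u+\dots+u^{e-1}+t^e\varepsilon_{\mathcal F}$. Hence
$$t^{-N}\Big(Z-\frac{1+u+\dots+u^{e-1}}{1-t^e}\Big)$$
is compatible with the shift, and defines an operator in infinitely many variables.

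## 4. Proof of Theorem 2

Expand $U_{(r,\dots,r)}U_{(s,\dots,s)}f$ using (1). The terms are indexed by decompositions $X_k=I_k\sqcup J_k\sqcup K_k\sqcup G_k$. Here $I_k$ is moved by neither operator, $J_k$ only by the left one, $K_k$ only by the right one, and $G_k$ by both. With $g_k=|G_k|$, we have
$$|J_k|=r-g_k,\qquad|K_k|=s-g_{k-1},\qquad0\le g_k\le\min(r,s).$$
Put $H_k=J_k\sqcup K_k$. The $k$-th argument of $f$ is $I_k\cup qH_{k-1}\cup q^2G_{k-2}$, and the coefficient is
$$\prod_k\frac{R(tJ_{k-1}\cup tG_{k-1},\,I_k\cup K_k)}{R(J_k\cup G_k,\,I_k\cup K_k)}\cdot
\frac{R(tK_{k-1}\cup tqG_{k-2},\,I_k\cup qJ_{k-1})}{R(K_k\cup qG_{k-1},\,I_k\cup qJ_{k-1})}.$$

Fix $I$, $H$ and $G$. The factors involving $I$ depend only on these data. The remaining factors involving $G$ multiply to
$$\prod_kq^{(g_{k-1}-g_k)(r-g_k)}\frac{R(tG_{k-1},H_k)}{R(G_k,H_k)}.$$
This is independent of $r$, since $\sum_k(g_{k-1}-g_k)=0$. It therefore suffices to prove $\Sigma_{r,s}=\Sigma_{s,r}$, where
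$$\Sigma_{r,s}=\sum_{\substack{H_k=J_k\sqcup K_k\\|J_k|=r-g_k}}\ \prod_k\prod_{x\in J_k}\Big(\prod_{y\in K_k}\frac{ty-qx}{x-y}\prod_{y\in K_{k+1}}\frac{tx-y}{y-qx}\Big)$$
and $|H_k|=r+s-g_k-g_{k-1}$.

We use induction on $\sum|H_k|$; the empty case is trivial. By symmetry in each $H_k$, there is no pole where two variables of $H_k$ coincide. The only possible poles are simple ones along $y=qx$, with $x\in H_k$ and $y\in H_{k+1}$.

Such a pole comes from the terms with $x\in J_k$ and $y\in K_{k+1}$. If $g_k=\min(r,s)$, neither sum has such terms. Otherwise, at $y=qx$, the other factors containing $x$ or $y$ multiply to
$$q^{g_k-g_{k+1}+1}\prod_{h\in H_k\setminus x}\frac{th-qx}{x-h}\prod_{h\in H_{k+1}\setminus y}\frac{tx-h}{h-qx}.$$
This does not depend on the term, and it is the same for both sums. What remains is the corresponding sum with $x,y$ deleted and $g_k$ increased by one. By induction, the two residues agree. Hence $\Sigma_{r,s}-\Sigma_{s,r}$ is a polynomial. It is homogeneous of degree zero, so it is constant.

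To find the constant, replace $H_k$ by $\rho^kH_k$ for $0\le k<e$, and let $\rho\to0$. The factors linking $J_k$ with $K_{k+1}$ all tend to $-u$ if $k<e-1$, and to $-1$ if $k=e-1$. Their number, $(r-g_k)(s-g_k)$, is symmetric in $r$ and $s$. By [M, III (1.4)], the remaining sum equals
$$\prod_k(-q)^{(r-g_k)(s-g_{k-1})}\frac{[\,|H_k|\,]_u!}{[r-g_k]_u!\,[s-g_{k-1}]_u!},$$
where $[j]_u!$ is the $u$-factorial. This is also symmetric in $r$ and $s$, so the constant is zero. ∎

## 5. Proof of Theorem 3(a)

By symmetry we may take $\mathbf m=(m+1,m)$.

**Step 1: a cubic relation.** We claim that, as maps from shape $(m,m+1)$ to shape $(m+1,m)$,
$$\bar Z\bar E_0-\bar E_0\bar E_1\bar E_0=t(1+u)\,\bar U_{(2,1)}.\tag{9}$$
The left side is $\bar E_1\bar E_0^2+(1+u)\bar D_1\bar E_0$, which equals
$$\sum_{a,b,c}q^{a+b+c}\big(\chi_c\psi_a\psi_b+(1+u)\psi_a\chi_c\psi_b\big)\otimes\psi_c\chi_a\chi_b .$$
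We have $\chi_a^2=0$, and $\chi_b\chi_a=-u\chi_a\chi_b$ for $a>b$. Combine the terms $(a,b)$ and $(b,a)$, where $a>b$. The first tensor factor accompanying $\psi_c\chi_a\chi_b$ becomes
$$(1+u)\big(L_{ca}\psi_b-u\psi_bL_{ca}-u\psi_a\psi_b\chi_c\big).$$
If $c<a$, then $L_{ca}=0$. If $c\ge a>b$, then $L_{ca}\psi_b=u\psi_bL_{ca}$ by (7). The sum is therefore
$$(1+u)\sum_{a>b,\ c}q^{a+b+c}\,\psi_a\psi_b\chi_c\otimes\psi_c\chi_b\chi_a .$$
By (5), this is the right side of (9).

**Step 2: inverting the parameters.** Let a tilde denote the substitution $(q,t)\mapsto(q^{-1},t^{-1})$, and let $\sigma$ exchange the two alphabets. For $f$ of degree $n$,
$$f(qJ_1\cup I_0,\;qJ_0\cup I_1)=q^n(\sigma f)(q^{-1}I_1\cup J_0,\;q^{-1}I_0\cup J_1).$$
Exchanging the roles of $I$ and $J$ in (1) therefore gives, in degree $n$,
$$D_j=q^nt^{j(2m-j)}\,\widetilde U_{(m+1-j,\,m-j)}\,\sigma .$$
With $\kappa=q^nt^{m^2}$, this reads
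$$D_m=\kappa\widetilde E_0\sigma,\qquad D_{m-1}=\kappa t^{-1}\widetilde U_{(2,1)}\sigma .$$
Since $\sigma\widetilde E_0\sigma=\widetilde E_1$, we get $D_m^2=\kappa^2\widetilde E_0\widetilde E_1$ and $D_m^3=\kappa^3\widetilde E_0\widetilde E_1\widetilde E_0\sigma$. Now apply (8) and (9) with inverted parameters. On $\Xi_{\mathcal F}$ they give
$$\kappa^{-2}\bar D_m^3=\varepsilon_{\mathcal F}(q^{-1},t^{-1})\,\bar D_m-(1+u^{-1})\bar D_{m-1}.\tag{10}$$

**Step 3: invertibility.** Specialize to $q=t=1$. Then $\chi_a$ is the transpose of $\psi_a$, and $\chi_a\psi_b+\psi_b\chi_a=\delta_{ab}$. Hence $\bar E_1$ is the transpose of $\bar E_0$. On shape $(m+1,m)$ we have
$$\bar E_0\bar E_1=m+1-\bar D_1,\qquad\bar E_1\bar E_0=m-\bar D_1 .$$
So $\bar D_m^2=1+\bar E_1\bar E_0$ is positive definite at this specialization. Thus $\bar D_m$ is invertible over $F$, and (10) gives (3).

**Step 4: uniqueness.** The right side of (3) separates families. The map $\Theta$ satisfies (2), by Theorem 1 and Lemma 7. Suppose that $\Theta'$ also satisfies (2) for $r=m-1,m$. Then $\Theta^{-1}\Theta'$ commutes with $\bar D_{m-1}$ and $\bar D_m$, so by (3) it preserves every $\Xi_{\mathcal F}$. It is also block unitriangular, so it is the identity. ∎

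As a check, for the three-element family of rank $2$, equation (10) reads
$$\bar D_1^3=(q^2+q^3t+q^4t^2)\bar D_1-(q^4t^2+q^5t).$$
This is the characteristic equation of the matrix printed in [S, 3.8].

## 6. Proof of Theorem 3(b)

Put $\bar D(z)=\sum_rz^r\bar D_r$. By (5), in a term of $\bar D_r$ each moved entry $a\in A_k$ contributes the factor
$$\omega_a\,u^{\#\{b\in\Lambda_k:\,b<a\}},\qquad\omega_a=q^a .$$
In the next lemma we allow arbitrary weights $\omega_a$.

**Lemma 8.** *Suppose that $c$ is full in $\mathcal F$. Then $\bar D(z)$ on $\Xi_{\mathcal F}$ is conjugate to*
$$(1+z\,\omega_c^eu^{N_c})\,\bar D'(z).$$
*Here $\bar D'$ acts on the family with $c$ deleted, with weights $\omega_a$ for $a<c$ and $u\omega_a$ for $a>c$. The conjugating map does not depend on $z$.*

*Proof.* In a nonzero term of (5), $c\in A_{k+1}$ forces $c\notin B_k$, and so $c\in A_k$. Thus $c$ moves in every row or in none.

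Let $\iota$ wedge $c$ onto the right of every row. The terms of $\bar D_r\iota$ in which $c$ does not move sum to $\iota\bar D'_r$. Wedging on the left instead changes $\iota$ by a sign that depends only on the shape. Hence the terms in which $c$ moves sum to $\omega_c^eu^{N_c}\,\iota\bar D'_{r-1}$. ∎

In particular, the shift replaces $\bar D(z)$ by $(1+z)\bar D(t^ez)$. So it suffices to find the two families for one shape in each class. Normalize the shape so that $\min m_k=0$, and distinguish cases by the resulting value of $N$.

**Case $N\ge2$.** Some row is empty, so $\bar D(z)=1$. Any two distinct comparable families will do. If some $m_k\ge2$, take the families of the partitions $(2)$ and $(1,1)$ placed in component $k$. Otherwise, take the multisets $\{2,0,\dots,0\}$ and $\{1,1,0,\dots,0\}$.

**Case $N=0$.** Use the shape $(1,\dots,1)$ and the same two multisets. On each family, $\bar D_1$ is $q^2$ times a permutation matrix. So $1+q^2z$ is a common eigenvalue of $\bar D(z)$.

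**Case $N=1$ and $e\ge3$.** After rotating the indices, use the shape $(e,e-1,\dots,e-1)$. Consider a family with values
$$a<c<c_2<\dots<c_{e-2}<b,$$
where $a$ has multiplicity $e-1$, $b$ has multiplicity $2$, and the $e-2$ intermediate values are full.

Delete the full values by Lemma 8, starting with the largest. They contribute the factor
$$(1+zq^{ec}u^{e-1})\prod_{j=2}^{e-2}(1+zq^{ec_j}u^{je-1}).$$
The remaining shape is $(2,1,\dots,1)$, with weights $\omega_a=q^a$ and $\omega_b=q^bu^{e-2}$. Row $0$ is $\{a,b\}$, exactly one other row is $\{b\}$, and the rest are $\{a\}$.

In a nonzero term of $\bar D'_1$, row $0$ gives up the same value that it receives. So $\bar D'_1$ permutes the $e-1$ symbols cyclically, up to coefficients. One coefficient is $u\omega_a^{e-2}\omega_b^2$, and the other $e-2$ are $\omega_a^{e-1}\omega_b$. Their product is
$$u\,\omega_a^{e(e-2)}\omega_b^e=(q^{eh}u^{e-1})^{e-1},\qquad h=\frac{(e-2)a+b}{e-1}.$$
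Therefore, on the original family, $\bar D(z)$ has an eigenvector independent of $z$ with eigenvalue
$$(1+zq^{eh}u^{e-1})(1+zq^{ec}u^{e-1})\prod_{j=2}^{e-2}(1+zq^{ec_j}u^{je-1}).\tag{11}$$
This expression is symmetric in $h$ and $c$.

Take $c_2,\dots,c_{e-2}$ to be $2e-3,\dots,3e-7$; there are none if $e=3$. Choose the other values as follows.

| | $a$ | $c$ | $b$ | $h$ |
|---|---|---|---|---|
| $\mathcal F$ | $0$ | $2e-4$ | $(e-1)^2$ | $e-1$ |
| $\mathcal G$ | $e-2$ | $e-1$ | $e(e-2)$ | $2e-4$ |

The required inequalities hold, and (11) is the same for both families. Subtracting the increasing list of entries of $\mathcal G$ from that of $\mathcal F$ gives $-(e-2)$ repeated $e-1$ times, then $e-3$ repeated $e$ times, then zeros, then $1,1$. The total is zero and the negative terms come first. So the ranks agree and $\mathcal G<\mathcal F$.

The remaining case, $N=1$ and $e=2$, is the case of part (a).

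**Failure of uniqueness.** The $\bar D_r$ commute, by Theorem 2 and Lemma 5. So the common joint eigenvalue has a left eigenvector on $\Xi_{\mathcal F}$ and a right eigenvector in $\Xi_{\mathcal G}$. Composing them gives a nonzero map $\phi:\Xi_{\mathcal F}\to\Xi_{\mathcal G}$ that commutes with every $\bar D_r$. Extend $\phi$ by zero on the other families. Then $\Theta(1+\phi)$ is a second solution of (2) for all $r$. ∎

*A small example.* For $G(3,1,5)$ and shape $(2,1,1)$, take the families $\{0,0,3,3\}$ and $\{1,1,2,2\}$. Their blocks of $\bar D_1$ are
$$\begin{pmatrix}0&q^3\\q^5t&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&q^4\\q^4t&0\end{pmatrix}.$$
Both have eigenvalues $\pm q^4\sqrt t$.

## 7. Proof of Theorem 4

Put $q=0$. By symmetry it suffices to treat $K^-$. Write $\mathsf K_{\Lambda M}$ for the right side of (4) with the minus sign.

An *arrow* is a pair $(x,x')$ with $x\in X_k$ and $x'\in X_{k-1}$ for some $k$. Call it *rising* if $\Lambda(x')\ge\Lambda(x)$, and *falling* otherwise. Write $\Delta(X)=\prod_k\Delta(X_k)$ and $\operatorname{Alt}=\sum_{w\in\mathfrak S_{\mathbf m}}\operatorname{sgn}(w)\,w$.

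**Step 1: $\mathsf K$ is polynomial, block unitriangular and invariant under shift.** The rising arrows have exactly one directed cycle for each full integer. These cycles are disjoint and have length $e$. Thus
$$(1-t^e)^{f(\Lambda)}\prod_{\text{rising}}(1-tx'/x)^{-1}$$
is the generating function of the multisets of rising arrows that contain no cycle. Only finitely many such acyclic flows give a prescribed monomial in $X$. Hence $\mathsf K_{\Lambda M}\in\mathbb Z[t]$.

Suppose that such a flow takes $X^\Lambda$ to $w(X^M)$. For each $c$, no rising arrow decreases the total degree in the variables with $\Lambda(x)\ge c$. Let $j$ be the number of these variables. Then the sum of the $j$ largest entries of $M$ is at least the corresponding sum for $\Lambda$. Between consecutive such $j$, the partial sums of $\Lambda$ are linear and those of $M$ are concave. So $M\ge\Lambda$.

If $M$ and $\Lambda$ lie in the same family, equality holds throughout. For each $c$, the variables with $\Lambda(x)\ge c$ then carry the largest exponents. This forces $w(X^M)=X^\Lambda$, and the acyclic flow must be empty. Hence the diagonal blocks of $\mathsf K$ are identity matrices.

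After a shift, the new variables have exponent $0$, and no rising arrow increases their total degree. All final exponents are nonnegative, so the new exponents remain $0$. An acyclic flow therefore uses no arrow at a new variable. Thus $\mathsf K$ is unchanged by the shift.

**Step 2: the opposite triangularity.** For a symbol of any shape, put
$$\Phi_\Lambda=\Delta(X)^{-1}\operatorname{Alt}\Big(X^\Lambda\prod_{\text{falling}}(1-tx'/x)\Big).$$
We claim that $\Phi_\Lambda$ is a combination of $s_M$ with $M\le\Lambda$. We use induction on $N$.

Let $a$ be the largest entry. Let $S$ be the set of rows containing it, and let $x_k$, for $k\in S$, be the corresponding variables. Delete these entries and variables to obtain $\Lambda'$ and $X'$. The part of the product involving the $x_k$ is
$$\prod_{k\in S}\ \sum_{l\ge0}(-t)^l\,x_k^{a-l}\,\mathsf e_l(X'_{k-1}),$$
where $\mathsf e_l$ is the elementary symmetric polynomial. This part is symmetric in each $X'_k$, so we may alternate over $X'$ first.

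By induction, $\Phi_{\Lambda'}$ is a combination of $s_{M'}$ with $M'\le\Lambda'$. All entries of such an $M'$ are less than $a$. By Pieri's rule, the factor indexed by $k$ replaces one copy of $a$ by $a-l$, and raises $l$ distinct entries $b_1>\dots>b_l$ of $M'_{k-1}$ by one. Different $k$ affect different entries.

Since $0\le b_i\le a-i$, this change is a sequence of moves
$$(a-i+1,\;b_i)\longmapsto(a-i,\;b_i+1),\qquad i=1,\dots,l.$$
Each move weakly lowers the multiset in dominance. This proves the claim.

**Step 3: a constant term pairing.** Define
$$(f,g)_{\mathbf m}=\frac1{|\mathfrak S_{\mathbf m}|}\operatorname{CT}\;f(X)g(X^{-1})\Delta(X)\Delta(X^{-1})\prod_{\text{arrows}}(1-tx'/x)^{-1}.$$
The last product is invariant under $\mathfrak S_{\mathbf m}$. Expanding the alternation in $\Phi_\Lambda$ and cancelling the falling factors gives
$$(1-t^e)^{f(\Lambda)}(\Phi_\Lambda,s_M)_{\mathbf m}=\mathsf K_{\Lambda M}.\tag{12}$$

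In terms of power sums, the product over arrows is
$$\exp\sum_{k}\sum_{r\ge1}\frac{t^r}r\,p_r(X_{k-1})\,p_r(X_k^{-1}).$$
Without this product, the constant term pairing is the Hall pairing in degrees at most $\min m_k$. Hence, under repeated shifts, $(f,g)_{\mathbf m}$ converges $t$-adically to a graded pairing $(f,g)$ on symmetric functions.

For the Hall pairing, multiplication by $p_r(X_k)$ is adjoint to the derivation $\partial_{k,r}=r\,\partial/\partial p_r(X_k)$. Applying this derivation to $g$ and to the exponential gives
$$\big((p_r(X_k)-t^rp_r(X_{k-1}))f,\;g\big)=(f,\partial_{k,r}g).$$
Shoji's form satisfies the same identity, because
$$\Pi|_{q=0}=\exp\sum_{k}\sum_{r\ge1}\frac1r\big(p_r(X_k)-t^rp_r(X_{k-1})\big)p_r(Y_k).$$
The elements $p_r(X_k)-t^rp_r(X_{k-1})$ generate the ring of symmetric functions over $\mathbb Q[[t]]$. Therefore $(f,g)=(1,1)\langle f,g\rangle$, where $(1,1)\equiv1\pmod t$.

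**Step 4: conclusion.** Let $\mathsf G_{\mathbf m}$ be the matrix $\big((s_\Lambda,s_M)_{\mathbf m}\big)$. Let $\mathsf A$ be the matrix whose row $\Lambda$ is the Schur expansion of $(1-t^e)^{f(\Lambda)}\Phi_\Lambda$. By Step 2, $\mathsf A_{\Lambda M}=0$ unless $M\le\Lambda$. Also $\mathsf A\equiv1\pmod t$.

By (12), $\mathsf G_{\mathbf m}\mathsf K^{-1}=\mathsf A^{-1}$, which has the same triangularity as $\mathsf A$. Since $\mathsf K$ is invariant under shift, Step 3 allows us to pass to the limit. Thus the functions
$$P'_M=\sum_L(\mathsf K^{-1})_{LM}\,s_L$$
satisfy $\langle s_\Lambda,P'_M\rangle=0$ unless $M\le\Lambda$. By Step 1, $P'_M$ equals $s_M$ plus terms from strictly lower families. These properties characterize $P^-_M(X;0,t)$.

Hence $s_M=\sum_\Lambda\mathsf K_{\Lambda M}P^-_\Lambda(X;0,t)$, which is (4). Both $\mathsf K$ and its inverse have entries in $\mathbb Z[t]$, by Step 1. ∎
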